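\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\colim}{colim}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Ker}{Ker}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\ZF}{\mathbb{Z}\mathrm{F}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\nis}{\mathrm{nis}}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\A}{\mathbb A}
\newcommand{\G}{\mathbb G}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\uHom}{\underline{\Hom}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\phi}{\varphi}

\newtheorem*{theorema}{Theorem A}
\newtheorem*{theoremb}{Theorem B}
\newtheorem*{theoremc}{Theorem C}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

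\begin{document}

\title{A short proof of the cancellation theorem for framed motives}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Cancellation Theorem of Ananyevskiy, Garkusha and Panin says that the
structure maps
$$M_{fr}(X)(n)\to\uHom(\G,M_{fr}(X)(n+1)),\quad n\geq 0,$$
are schemewise stable equivalences. We deduce it from an explicit identity
between operations which cut a framed correspondence by one Laurent
polynomial. The argument uses neither a permutation of the factors of
$\Gm\wedge\Gm$ nor linearisation, and it works over every field. The theory
of homotopy invariant framed presheaves is needed only to pass to Nisnevich
local replacements.
\end{abstract}

\maketitle

\section{Introduction}

Voevodsky's framed correspondences~\cite{V1} give geometric models for
objects of stable motivic homotopy theory. Garkusha and Panin~\cite{GP1} use
them to attach to a smooth variety $X$ a presheaf of $S^1$-spectra
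$M_{fr}(X)$, its framed motive, together with twists
$M_{fr}(X)(n)=M_{fr}(X\times\Gm^{\wedge n})$. Let $\G$ be the simplicial
mapping cone of the unit section $\pt_+\to(\Gm)_+$. The twists form a
bispectrum with structure maps
$$a_n\colon M_{fr}(X)(n)\to\uHom(\G,M_{fr}(X)(n+1)).$$
The computation in~\cite{GP1} of a fibrant replacement of the suspension
bispectrum of $X$ depends on the following theorem of Ananyevskiy, Garkusha
and Panin~\cite{AGP}. The purpose of this paper is to give a simpler proof
of it.

\begin{theorema}[Cancellation]
Let $k$ be a field, $X\in Sm/k$ and $n\geq0$.
\begin{enumerate}
\item The map $a_n$ is a schemewise stable equivalence.
\item If $k$ is infinite and perfect, then so is the induced map
$$b_n\colon M_{fr}(X)(n)_f\to\uHom(\G,M_{fr}(X)(n+1)_f),$$
where $f$ denotes fibrant replacement in the injective Nisnevich local
stable model structure.
\end{enumerate}
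\end{theorema}

In~\cite{AGP} the field is infinite and perfect in both parts. As in that
paper, one obtains the following consequence.

\begin{theoremb}
Over an infinite perfect field, the spectra $M_{fr}(X)(n)_f$ and the maps
$b_n$ form a motivically fibrant $(S^1,\G)$-bispectrum.
\end{theoremb}

Both theorems reduce to a statement about stable homotopy groups. Let
$e\colon\Gm\to\Gm$ be the constant map with value $1$. It acts on
correspondences from $U\times\Gm$ to $Y\times\Gm$ through the source and
through the target. This gives commuting idempotents $e^*$ and $e_*$.

\begin{theoremc}
Let $k$ be a field, $U\in Sm/k$, $i\in\mathbb Z$, and let $Y$ be a simplicial
object of $\Fr_0(k)$. Then the homomorphism
$$\alpha\colon\pi_iM_{fr}(Y)(U)\to\pi_iM_{fr}(Y\times\Gm)(U\times\Gm),
\qquad b\mapsto b\boxtimes\id-b\boxtimes e,$$
is injective, and its image is $\Ker e^*\cap\Ker e_*$.
\end{theoremc}

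The earlier proofs known to us follow Voevodsky's argument for finite
correspondences~\cite{V2} (see also Suslin~\cite{S}). One constructs a left
inverse of $\alpha$ by cutting a correspondence with a divisor. To see that
it is a right inverse, one adds further copies of $\Gm$ and permutes them.
In~\cite{AGP} this is done for linear framed correspondences. The permutation
homotopy is found at the generic point of $\Gm\times\Gm$ and is extended by an
injectivity theorem of~\cite{GP2}. The Linearisation Theorem of~\cite{GNP}
then leads back to spectra. Bachmann and Elmanto~\cite[Section~4]{BE} use an
abstract form of Voevodsky's argument (see also~\cite[Proposition~2.16]{B}).
It needs the symmetric monoidal $\infty$-category of tangentially framed
correspondences and the triviality of a cyclic permutation, and it gives
cancellation after motivic localisation. For finite fields
see~\cite[Theorem~4.3]{DK}, and for imperfect fields with the characteristic
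inverted see~\cite[Theorem~2.5]{G}.

We keep Voevodsky's idea of cutting, but prove surjectivity directly. A
correspondence $a$ from $U\times\Gm$ to $Y\times\Gm$ carries two units, the
source coordinate $t$ and the target coordinate $u$. Let $s$ be a new source
coordinate. Write $[F;w]$ for the operation which adds the equation $F=0$ to
$a$ and maps the result to $\Gm$ by $w$. For large $N$ we show that
\begin{equation}\label{main}
\begin{split}
[t-s;u]\ \sim\ {}&[t-1;u]-[t^N-1;u]+[t^N-1;su]\\
&+[t^N/u-s;1]-[t^N/u-1;s].
\end{split}
\end{equation}
The left side is homotopic to the suspension of $a$. If $N$ is odd and
$e^*a=0$, then the first three terms on the right vanish. The fourth term lies
in the image of $e_*$, and the fifth has the form $b\boxtimes\id$.
Surjectivity follows. The identity~\eqref{main}, a kind of Weil reciprocity,
is the new ingredient. Its proof uses only straight-line homotopies and
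splitting of supports. The deduction of Theorem~A(2) from Theorem~A(1) is not
new. As in the earlier proofs, it relies on strict homotopy
invariance~\cite{GP2}.

We use the following conventions.
\begin{itemize}
\item $Sm/k$ is the category of smooth separated $k$-schemes of finite type,
$\pt=\Spec k$, and $\iota\colon\pt\to\Gm$ is the unit section.
\item $\pi_i$ denotes stable homotopy groups, and $\lambda$ is the parameter
of an $\A^1$-homotopy.
\item $\uHom(\G,E)$ has its homotopy invariant meaning, that is, the spaces of
$E$ are first made sectionwise fibrant. Thus, as in~\cite[Section~3]{AGP}, its
value at $U$ is the homotopy fibre of $\iota^*\colon E(U\times\Gm)\to E(U)$.
\end{itemize}

\section{Preliminaries}

We recall the definitions and explain how to compute with framed
correspondences on stable homotopy groups.

\begin{definition}[Voevodsky~\cite{V1}]
A \emph{framed correspondence of level $m$} from $U$ to $Y$ is given by a
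closed subset $Z\subset\A^m_U$ finite over $U$ (the \emph{support}), an \'etale
neighbourhood $V$ of $Z$ in $\A^m_U$, functions $\phi=(\phi_1,\dots,\phi_m)$ on
$V$ with common zero set $Z$, and a morphism $g\colon V\to Y$. Refining $V$
does not change the correspondence. We denote it by $(V,\phi,g)$. These
correspondences form a set $\Fr_m(U,Y)$, pointed by the empty one.
\end{definition}

The category $\Fr_0(k)$ has the same objects as $Sm/k$. Its morphisms are the
maps defined on an open and closed subscheme of the source. It has coproduct
$\sqcup$ and zero object $\emptyset$. For a finite pointed set $K$ put
$Y\otimes K=\bigsqcup_{K\setminus *}Y$.

Let $a=(V,\phi,g)\in\Fr_m(U,Y)$. For a morphism $h\colon S\to T$ in $Sm/k$ and
a monic polynomial $P\in k[x]$ put
\begin{align*}
a\boxtimes h&=(V\times S,\phi,g\times h)\in\Fr_m(U\times S,Y\times T),\\
\langle P\rangle a&=(V\times\A^1,(\phi,P(x)),g)\in\Fr_{m+1}(U,Y).
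\end{align*}
The \emph{suspension} is $\Sigma=\langle x\rangle$, and $\Fr(U,Y)$ is the
colimit of the sets $\Fr_m(U,Y)$ along $\Sigma$.

\begin{definition}
By a \emph{bifunctor} we mean a functor $\Phi(U,Y)$ with values in pointed
sets, contravariant in $U\in Sm/k$ and covariant in $Y\in\Fr_0(k)$, such that
$\Phi(U,\emptyset)=*$. For a simplicial object $Y$ of $\Fr_0(k)$, let
$M\Phi(U,Y)$ be the Segal spectrum whose $j$th space is the diagonal of
$$\Phi(\Delta^\bullet\times U,Y\otimes S^j),\qquad S^j=(S^1)^{\wedge j}.$$
We abbreviate $\pi_iM\Phi(U,Y)$ to $\pi_i\Phi(U,Y)$. The \emph{framed motive}
of $Y$ is given by $M_{fr}(Y)(U)=M\Fr(U,Y)$; see~\cite{GP1}.

An \emph{operation} is a natural transformation of bifunctors. For integral
linear combinations $\theta,\theta'$ of operations $\Phi\to\Psi$ we write
$\theta\sim\theta'$ if they induce the same homomorphism
$\pi_i\Phi(U,Y)\to\pi_i\Psi(U,Y)$ for all $i$, $U$ and $Y$.
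\end{definition}

The groups $\pi_i\Phi(U,Y)$ commute with filtered colimits in $\Phi$. They are
$\A^1$-invariant in $U$, by the usual triangulation of $\Delta^p\times\A^1$.
Hence an operation $H\colon\Phi(U,Y)\to\Psi(U\times\A^1,Y)$, which we call a
\emph{homotopy}, satisfies $H|_{\lambda=0}\sim H|_{\lambda=1}$.

The next lemma is a standard fact about $\Gamma$-spaces
(cf.~\cite[Section~4]{BF}). It takes the place of linearisation.

\begin{lemma}\label{additive}
For every bifunctor $\Phi$ the map
$M\Phi(U,Y)\vee M\Phi(U,Y')\to M\Phi(U,Y\sqcup Y')$ is a stable equivalence.
\end{lemma}

\begin{proof}
The projections of $Y\sqcup Y'$ onto $Y$ and $Y'$ show that the map is
injective. In $(Y\otimes S^j)\sqcup(Y'\otimes S^j)$ give each of the $2j$
circles its own simplicial index. The $j$th space of the quotient spectrum
becomes the diagonal of a $2j$-fold simplicial pointed space. This is a point
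whenever one of the indices is $0$, because $S^1$ has a single vertex.
Realising in each of these directions therefore raises connectivity by one.
So the $j$th space of the quotient is $(2j-1)$-connected, and the stable
homotopy groups of the quotient vanish.
\end{proof}

\begin{lemma}\label{moves}
Fix $S,T\in Sm/k$ and an operation
$\theta\colon\Phi(U,Y)\to\Fr_m(U\times S,Y\times T)$. Write
$\theta(a)=(V,\phi,g)$, with support $Z$. Assume that the data below are natural
in $a$.
\begin{itemize}
\item[(a)] Let $Z=Z_1\sqcup Z_2$ with $Z_1,Z_2$ closed. Define $\theta_1$ and
$\theta_2$ by restriction to $V\setminus Z_2$ and $V\setminus Z_1$. Then
$\theta\sim\theta_1+\theta_2$.
\item[(b)] Let $h$ be a function on $V$ equal to $1$ on $Z$. Define $\theta'$
by restricting to $\{h\neq0\}$ and replacing $\phi_m$ with $h\phi_m$. Then
$\theta\sim\theta'$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Use the neighbourhood $(V\setminus Z_2)\sqcup(V\setminus Z_1)$ of $Z$, and
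send its two parts to two copies of $Y\times T$. This is an operation with
values in $\Fr_m(U\times S,(Y\sqcup Y)\times T)$. Its composites with the fold
map and with the two projections $Y\sqcup Y\to Y$ are $\theta$, $\theta_1$ and
$\theta_2$. By Lemma~\ref{additive}, the fold map acts on $\pi_i$ as the sum
of the projections.

(b) Multiply $\phi_m$ by $1-\lambda+\lambda h$ on the open subset of
$V\times\A^1$ where this function is invertible. The result is a homotopy with
support $Z\times\A^1$.
\end{proof}

\section{Theorem A and Theorem B}

Here we derive Theorems~A and~B from Theorem~C. The proof of Theorem~C
occupies Sections~\ref{s:symbols}--\ref{s:C} and does not use the present
section.

The simplicial object $\Gm^{\wedge1}$ of $\Fr_0(k)$ is the mapping cone of
$\iota$. In degree $q$ it is the disjoint union of $\Gm$ and $q$ points. Its
$n$th power is $\Gm^{\wedge n}$. Put
$$Y=X\times\Gm^{\wedge n},\qquad E=M_{fr}(Y),\qquad
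E'=M_{fr}(Y\times\Gm^{\wedge1}).$$
The map $a_n\colon E\to\uHom(\G,E')$ is given by the external product with
$\Gm^{\wedge1}$. In particular, its composite with
$\uHom(\G,E')(U)\to E'(U\times\Gm)$ is $-\boxtimes\id_{\Gm}$ followed by the
inclusion $\Gm\to\Gm^{\wedge1}$ in the target.

\begin{proof}[Proof of Theorem A(1)]
The mapping cone of $\iota_*\colon M_{fr}(Y)\to M_{fr}(Y\times\Gm)$ maps
to $E'$. This map is the diagonal of the maps
$$M_{fr}(Y\times\Gm)\vee M_{fr}(Y)^{\vee q}\to
M_{fr}\bigl((Y\times\Gm)\sqcup Y^{\sqcup q}\bigr),\qquad q\geq 0,$$
so it is a schemewise stable equivalence by Lemma~\ref{additive}. Put
$B=\pi_iM_{fr}(Y\times\Gm)(U\times\Gm)$. As $\iota_*$ is split injective, we get
$\pi_iE'(U\times\Gm)=B/e_*B$. We identify this group with $\Ker e_*\subset B$
by means of $1-e_*$. As $\iota^*$ is split surjective, $\pi_i\uHom(\G,E')(U)$
is the subgroup $\Ker e^*\cap\Ker e_*$. Under these identifications $a_n$
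sends $b$ to $(1-e_*)(b\boxtimes\id)=\alpha(b)$. Now apply Theorem~C.
\end{proof}

For the rest of the section let $k$ be infinite and perfect. The letter $K$
denotes the function field of a smooth connected variety. Presheaves are
evaluated on $K$ and on smooth $K$-schemes by passing to colimits. Let
$\mathcal F$ be a presheaf of abelian groups with framed transfers. Assume that
it is $\A^1$-invariant, radditive (it takes finite disjoint unions to products)
and quasi-stable (each $\sigma_U=\Sigma(\id_U)$ acts invertibly). We quote
three results.
\begin{itemize}
\item[(F1)] The presheaves $H^p_{\nis}(-,\mathcal F_{\nis})$, $p\geq0$, are
$\A^1$-invariant \cite[Theorem~1.1]{GP2}.
\item[(F2)] For $W$ open in $\A^1_K$, the map
$\mathcal F(W)\to\mathcal F_{\nis}(W)$ is bijective
\cite[proof of Theorem~3.1]{GP2}.
\item[(F3)] Suppose that an $\A^1$-invariant presheaf of $S^1$-spectra satisfies
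Nisnevich descent and that its homotopy groups vanish at every $K$. Then it is
schemewise stably trivial. Indeed, its homotopy sheaves are strictly
$\A^1$-invariant, and so their sections inject into the generic stalks
\cite[Section~6.2 and Lemma~6.4.4]{M}.
\end{itemize}
In characteristic $2$, the results (F1) and (F2) also require~\cite{DP}. The
following argument is that of~\cite{AGP}, arranged as
in~\cite[Proposition~2.8]{B}.

\begin{proof}[Proof of Theorem A(2)]
Precomposition gives the presheaves $\pi_qE$ and $\pi_qE'$ framed transfers.
They are $\A^1$-invariant, and they are radditive because $\Fr(-,Y)$ is. On
level $m$, precomposition with $\sigma_U$ differs from $\Sigma$ by a cyclic
permutation of the $m+1$ coordinates and of the $m+1$ equations. For even $m$
this permutation is a product of elementary matrices, hence is
$\A^1$-homotopic to the identity. So the presheaves are quasi-stable.

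Consider the descent spectral sequence
$$H^p_{\nis}(W,(\pi_qE')_{\nis})\Rightarrow\pi_{q-p}E'_f(W)$$
and the analogous one for $E$. They converge, since Nisnevich cohomology
vanishes for $p>\dim W$. By (F1), $E_f$ and $E'_f$ are $\A^1$-invariant. By
(F3), applied to the homotopy fibre of $b_n$, it is enough to show that $b_n$
is a stable equivalence at each $K$. This holds for $E\to E_f$, since $K$ is
henselian local, and it holds for $a_n$ by part~(1). The map
$E'(K)\to E'_f(K)$ is likewise a stable equivalence. It remains to check that
$E'(\G_{m,K})\to E'_f(\G_{m,K})$ is one.

Let $\mathcal F=\pi_qE'$. In the Mayer--Vietoris sequence
$$H^1_{\nis}(\A^1_K,\mathcal F_{\nis})^{\oplus2}\to
H^1_{\nis}(\G_{m,K},\mathcal F_{\nis})\to
H^2_{\nis}(\mathbb P^1_K,\mathcal F_{\nis})$$
the left group vanishes by (F1), and the right one vanishes for dimension
reasons. So the spectral sequence for $\G_{m,K}$ is concentrated in $p=0$. It
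gives $\pi_qE'_f(\G_{m,K})=\mathcal F_{\nis}(\G_{m,K})$, and (F2) finishes the
proof.
\end{proof}

\begin{proof}[Proof of Theorem B]
Each $M_{fr}(X)(n)_f$ is locally fibrant and, as just shown, $\A^1$-invariant.
It is therefore motivically fibrant. The structure maps are schemewise stable
equivalences by Theorem~A(2).
\end{proof}

\section{Symbols and their relations}\label{s:symbols}

In this section we construct the operations $[F;w]$ and establish the rules
for computing with them. The field $k$ is again arbitrary.

Let $a=(V,\phi,(g,u))\in\Fr_m(U\times\Gm,Y\times\Gm)$ have support $Z$. Here
$g\colon V\to Y$ is a morphism and $u$ is a unit on $V$. Let $t$ be the unit on
$V$ given by the coordinate of the source copy of $\Gm$.

\begin{definition}
A \emph{branch} of $a$ is a discrete valuation ring $R$, with fraction field
$L$ and valuation $\nu$, together with compatible morphisms $\Spec R\to U$ and
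$\Spec L\to Z$. For an integer $d\geq1$ we call $a$ \emph{$d$-bounded} if
$$|\nu(u)|\leq d\,|\nu(t)|\quad\text{on every branch.}$$
Let $\Phi_m^d(U,Y)\subset\Fr_m(U\times\Gm,Y\times\Gm)$ be the set of
$d$-bounded correspondences.
\end{definition}

The condition is preserved by base change in $U$, by discarding components of
$Z$, and by $\Sigma$. So $\Phi^d_m$ is a bifunctor, and $\Sigma$ maps it to
$\Phi^d_{m+1}$.

\begin{lemma}\label{exhaust}
Every $a$ is $d$-bounded for some $d$. Consequently,
$$\pi_iM_{fr}(Y\times\Gm)(U\times\Gm)=\colim_{m,d}\pi_i\Phi^d_m(U,Y).$$
\end{lemma}

\begin{proof}
Using a finite affine cover, we may assume that $U$ is affine. On $Z$, both $u$
and $u^{-1}$ satisfy monic equations over $\mathcal O(U)[t^{\pm1}]$. Choose $d$
so that all exponents of $t$ in their coefficients lie in $[-d,d]$. On a branch,
these coefficients have valuation at least $-d|\nu(t)|$. If
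$\nu(u)<-d|\nu(t)|$, then the leading term of the equation for $u$ has smaller
valuation than every other term, which is impossible. The same applies
to $u^{-1}$.
\end{proof}

Fix $m$ and $d$. Define a partial order on monomials by
$$t^pu^q\prec t^{p'}u^{q'}\quad\Longleftrightarrow\quad p'-p>d\,|q'-q|.$$
On a branch of a $d$-bounded correspondence, $\mu\prec\mu'$ implies that
$\nu(\mu')-\nu(\mu)$ has the same sign as $\nu(t)$.

\begin{definition}
Let $S\in Sm/k$ and $\Lambda_S=\mathcal O(S)[t^{\pm1},u^{\pm1}]$. We call
$F\in\Lambda_S$ \emph{admissible} if
$$F=c_0\mu_0+\sum_{\mu_0\prec\mu\prec\mu_1}c_\mu\mu+c_1\mu_1,$$
where $\mu_0\prec\mu_1$ are monomials, $c_\mu\in\mathcal O(S)$ and
$c_0,c_1\in\mathcal O(S)^\times$. The terms $c_0\mu_0$ and $c_1\mu_1$ are the
\emph{ends} of $F$.
\end{definition}

The next lemma is a variant of the finiteness statements
in~\cite[Section~4]{V2} and~\cite[Section~4]{S}.

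\begin{lemma}\label{finite}
If $a$ is $d$-bounded and $F$ is admissible, then the zero locus
$Z_F\subset Z\times S$ of $F$ is finite over $U\times S$.
\end{lemma}

\begin{proof}
The scheme $Z_F$ is finite over $U\times\Gm\times S$. So it is affine and of
finite type over $U\times S$, and it suffices to check the valuative criterion
of properness. Take a discrete valuation ring $R$ with compatible morphisms
$\Spec R\to U\times S$ and $\Spec L\to Z_F$. They define a branch of $a$. If
$\nu(t)\neq0$, then one of the ends of $F$ has smaller valuation than every
other term. This contradicts $F=0$ in $L$. Hence $t\in R^\times$, and $\Spec R$
maps to $U\times\Gm\times S$. By finiteness, this map lifts to $Z_F$ and
extends the given $L$-point.
\end{proof}

\begin{definition}
Let $F\in\Lambda_S$ be admissible and let $w\in\Lambda_S^\times$. The
\emph{symbol} $[F;w]$ is the operation
$$\Phi^d_m(U,Y)\to\Fr_{m+1}(U\times S,Y\times\Gm),\qquad
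a\mapsto(V\times S,(\phi,F),(g,w)).$$
Here $t$ serves as the last affine coordinate, so that
$\A^m\times U\times\Gm\times S$ is an open subscheme of $\A^{m+1}_{U\times S}$.
The support is $Z_F$. By Lemma~\ref{finite} it is finite over $U\times S$,
hence closed in $\A^{m+1}_{U\times S}$.
\end{definition}

The formula commutes with refinement of $V$, with base change in $U$ and with
morphisms of $Y$ in $\Fr_0(k)$. So it does define an operation. The same is
true of all formulas below. The homotopies in the next two lemmas are of the
kind used on the affine line in~\cite{GP2}.

\begin{lemma}\label{rules}
Let $F,F',F_1,F_2\in\Lambda_S$ be admissible and let $w,w'\in\Lambda_S^\times$.
\begin{itemize}
\item[(R1)] If $F$ and $F'$ have the same ends, then $[F;w]\sim[F';w]$.
\item[(R2)] If $w\equiv w'$ modulo $F$, then $[F;w]\sim[F;w']$.
\item[(R3)] If $F_1+F_2$ is a unit and $F=F_1F_2/(F_1+F_2)$, then
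$[F;w]\sim[F_1;w]+[F_2;w]$.
\end{itemize}
\end{lemma}

\begin{proof}
(R1) The polynomial $(1-\lambda)F+\lambda F'$ is admissible over $S\times\A^1$.
Its symbol is the required homotopy.

(R2) The function $(1-\lambda)w+\lambda w'$ equals $w$ on $Z_F\times\A^1$. So
it is invertible on an open neighbourhood of this set in $V\times S\times\A^1$.
Use it there as the map to $\Gm$.

(R3) Since $F_1+F_2$ is a unit, $Z_F=Z_{F_1}\sqcup Z_{F_2}$. We have $F=hF_1$,
where $h=F_2/(F_1+F_2)$ equals $1$ on $Z_{F_1}$, and symmetrically for $F_2$.
Apply Lemma~\ref{moves}(a), and then Lemma~\ref{moves}(b) to each summand.
\end{proof}

A unit $c\in\mathcal O(S)^\times$ is a morphism $S\to\Gm$. We write $c^*a$ for
the pullback of $a$ along $U\times S\to U\times\Gm$.

\begin{lemma}\label{evaluate}
For $c\in\mathcal O(S)^\times$ and $j\geq1$ one has
$[(t-c)^j;u]\sim\langle x^j\rangle\circ c^*$.
\end{lemma}

\begin{proof}
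Let $W\subset\A^1_x\times S\times\A^1_\lambda$ be the open subscheme on which
$$\tau=c+\lambda(x-\lambda c)$$
is invertible. The scheme $V'=V\times_{t,\Gm,\tau}W$ is \'etale over
$\A^m\times\A^1_x\times U\times S\times\A^1_\lambda$. Consider
$$\bigl(V',\ (\phi,(x-\lambda c)^j),\ (g,u)\bigr).$$
Where $x=\lambda c$ we have $\tau=c$. So the support is the product of
$\A^1_\lambda$ with the support of $c^*a$, embedded by $x=\lambda c$. It is
finite over $U\times S\times\A^1_\lambda$, and we have defined a homotopy. At
$\lambda=0$ we have $\tau=c$ and obtain $\langle x^j\rangle c^*a$. At
$\lambda=1$ we have $\tau=x$ and obtain $[(t-c)^j;u]\,a$.
\end{proof}

\begin{lemma}\label{exchange}
Let $N\geq d+3$, and let $v$ be $t^N$ or $t^N/u$. For
$c\in\mathcal O(S)^\times$ and $w\in\Lambda_S^\times$ one has
$$[v-c;w]-[v-1;w]\sim[t-c;w]-[t-1;w].$$
\end{lemma}

\begin{proof}
Put $F_1=t-c$ and $F_2=-t^2/v+c-t$. Their sum $-t^2/v$ is a unit, and
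$$F=\frac{F_1F_2}{F_1+F_2}=t-c+\frac{v}{t^2}(t-c)^2
=-c+t+c^2\frac{v}{t^2}-2c\,\frac vt+v.$$
Since $N-2>d$, we have
$$t^2/v\prec1\prec t\prec v,\qquad 1\prec v/t^2\prec v/t\prec v.$$
So $F$ is admissible with ends $-c$ and $v$, and $F_2$ is admissible with ends
$-t^2/v$ and $-t$. By (R3) and (R1),
$$[v-c;w]\sim[t-c;w]+[-t^2/v-t;w].$$
The last term does not involve $c$. Subtract the same relation for $c=1$.
\end{proof}

\section{The inverse map}\label{s:inverse}

Keep $m$ and $d$ fixed, and choose an odd integer $N\geq d+3$. Define
$$r\colon\Phi^d_m(U,Y)\to\Fr_{m+1}(U,Y),\qquad
r(a)=(V,(\phi,t^N/u-1),g).$$
This is the symbol $[t^N/u-1;1]$ for $S=\pt$, followed by the projection to
$Y$. We show that $-r$ is inverse to $\alpha$ up to suspension.

For $b\in\Fr_m(U,Y)$, the correspondences $b\boxtimes\id$ and $b\boxtimes e$
have $u=t$ and $u=1$ respectively, so they are $d$-bounded. Thus $\alpha$ is
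already defined as a homomorphism $\pi_i\Fr_m(U,Y)\to\pi_i\Phi^d_m(U,Y)$, and
it commutes with $\Sigma$. The first proposition is the familiar half of the
argument (cf.~\cite{V2} and~\cite[Section~6]{AGP}). The computation with
$x^{N-1}(x+1)$ appears in~\cite{GP2}.

\begin{proposition}\label{left}
For $b\in\pi_i\Fr_m(U,Y)$ one has $-r\alpha(b)=\Sigma b$.
\end{proposition}

\begin{proof}
The polynomials $x^N-1$ and $x^{N-1}-1$ do not vanish at $0$. Therefore
$$r(b\boxtimes e)=\langle x^N-1\rangle b,\qquad
r(b\boxtimes\id)=\langle x^{N-1}-1\rangle b.$$
If $P$ and $P'$ are monic of the same degree, then $(1-\lambda)P+\lambda P'$ is
monic and gives $\langle P\rangle\sim\langle P'\rangle$. As $N$ is odd, each of
$x^{N-1}$ and $x+1$ equals $1$ at the zero of the other. Lemma~\ref{moves}
now gives
$$\langle x^N-1\rangle\sim\langle x^{N-1}(x+1)\rangle
\sim\langle x^{N-1}\rangle+\langle x+1\rangle
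\sim\langle x^{N-1}-1\rangle+\Sigma,$$
and the claim follows.
\end{proof}

From now on symbols are taken over $S=\Gm$, with coordinate $s$, unless we say
otherwise.

\begin{proposition}\label{right}
The identity~\eqref{main} holds. If $a\in\pi_i\Phi^d_m(U,Y)$ satisfies
$\iota^*a=0$ in $\pi_i\Fr_m(U,Y\times\Gm)$, then
$$\Sigma a=[t^N/u-s;1]\,a-r(a)\boxtimes\id$$
in $\pi_i\Fr_{m+1}(U\times\Gm,Y\times\Gm)$.
\end{proposition}

\begin{proof}
Put $w=su/t^N$. Modulo
$$t^N-s,\qquad t^N-1,\qquad t^N/u-s,\qquad t^N/u-1,$$
this unit is congruent to $u$, $su$, $1$ and $s$ respectively. Hence
\begin{align*}
[t-s;u]-[t-1;u]+[t^N-1;u]
&\sim[t^N-s;u]\\
&\sim[t^N-s;w]\\
&\sim[t^N-1;w]+[t^N/u-s;w]-[t^N/u-1;w]\\
&\sim[t^N-1;su]+[t^N/u-s;1]-[t^N/u-1;s].
\end{align*}
The first step is Lemma~\ref{exchange} for $v=t^N$. The third is the same
lemma for both values of $v$. The other two steps are (R2). This
proves~\eqref{main}.

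We apply~\eqref{main} to $a$. By Lemma~\ref{evaluate}, we have
$[t-s;u]\,a=\Sigma a$ and $[t-1;u]\,a=\Sigma e^*a=0$. Let $\theta$ be the
symbol $[t^N-1;u]$ over $S=\pt$. Since $N$ is odd, $t^N-1$ and $(t-1)^N$ have
the same ends. By (R1) and Lemma~\ref{evaluate},
$$\theta(a)=\langle x^N\rangle\,\iota^*a=0.$$
The symbols $[t^N-1;u]$ and $[t^N-1;su]$ over $\Gm$ both factor through
$\theta$. Indeed, they are $\theta(-)\boxtimes\id$ followed in the target by the
first projection and by the multiplication $\Gm\times\Gm\to\Gm$ respectively.
So both vanish on $a$. Finally, $[t^N/u-1;s]=r(-)\boxtimes\id$ by definition.
\end{proof}

\section{Theorem C}\label{s:C}

It remains to pass to the colimit over $m$ and $d$. No compatibility between
different choices of $N$ is needed.

\begin{proof}[Proof of Theorem C]
Each of $e^*$ and $e_*$ sends both $b\boxtimes\id$ and $b\boxtimes e$ to
$b\boxtimes e$. So $\alpha$ takes values in $\Ker e^*\cap\Ker e_*$.

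Suppose that $\alpha(b)=0$. By Lemma~\ref{exhaust}, there are $m$, $d$ and a
representative $b'\in\pi_i\Fr_m(U,Y)$ of $b$ such that $\alpha(b')=0$ in
$\pi_i\Phi^d_m(U,Y)$. Proposition~\ref{left} gives $\Sigma b'=0$, and so $b=0$.

Now let $a\in\Ker e^*\cap\Ker e_*$. By Lemma~\ref{exhaust}, it has a
representative $a'\in\pi_i\Phi^d_m(U,Y)$. Since $\iota^*a=\iota^*e^*a=0$, we
may increase $m$ so that $\iota^*a'=0$ in $\pi_i\Fr_m(U,Y\times\Gm)$. Let $b$
be the image of $-r(a')$ in $\pi_iM_{fr}(Y)(U)$. By Proposition~\ref{right},
$$a=z+b\boxtimes\id,$$
where $z$ is the class of $[t^N/u-s;1]\,a'$. This symbol maps to $\Gm$ by the
constant $1$, so $e_*z=z$. Applying $1-e_*$, we obtain $a=\alpha(b)$.
\end{proof}

\begin{remark}
Let $\ZF_m(U,Y)$ be the group of linear framed correspondences. It is generated
by $\Fr_m(U,Y)$, subject to additivity in the support. All our operations and
homotopies respect decompositions of the support of their argument. So they
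extend linearly to $\ZF_m$ and to the subgroups generated by $\Phi^d_m$. For
$Y\in Sm/k$ one has $\pi_i\ZF(U,Y)=H_i(\ZF(\Delta^\bullet\times U,Y))$. The same
proof therefore gives the Linear Cancellation Theorem \cite[Theorem~C]{AGP}
over every field.
\end{remark}

\end{document}
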